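\documentclass[11pt,english]{smfart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem*{remark}{\bf Remark}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem*{definition*}{\bf Definition}

\def\C{{\mathbb C}}
\def\P{\mathbb{P}}
\def\E{\mathcal{E}}
\def\supp{\textup{supp}}
\def\dist{\textup{dist}}
\def\top{\textup{top}}

\title{A short computation of the entropy of endomorphisms of $\P^2$ acting on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\P^2$ of degree $d\geq 2$ whose Green current and measure of maximal entropy have different supports. De Th\'elin and Vigny proved that, if $f$ is generic, the entropy $h^1_{\top}(f)$ of its action on local analytic curves is $\log d$.

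We give a short and elementary proof, which also removes the genericity assumption. It uses no genus estimate, no counting of islands and no Yomdin theory.
\end{abstract}

\maketitle

\noindent \textbf{Mathematics~Subject~Classification~(2020):}
37B40, 37F80, 32H50.

\section{Introduction}

Let $f:\P^2\to\P^2$ be a holomorphic map of degree $d\geq 2$ and let $\omega$ be the Fubini--Study form of mass $1$. The \emph{Green current} of $f$ is $T:=\lim d^{-n}(f^n)^*\omega$ and its \emph{measure of maximal entropy} is $\mu:=T\wedge T$ (see \cite{Sibony}). On $\supp(T)\setminus\supp(\mu)$, one expects the dynamics to expand in one direction only. For instance, compact sets disjoint from $\supp(\mu)$ have entropy at most $\log d$ (\cite{DTgenre, Dinh}), and almost every point of $\supp(T)\setminus \supp(\mu)$, for the measure $T\wedge\omega$, has a tangent direction which is not exponentially expanded (\cite{Dujardin}).

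In \cite{DTV}, De Th\'elin and Vigny introduced an entropy which counts the orbits of local analytic sets instead of those of points. Let us recall it for curves in $\P^2$. For $\delta>0$ and $n\geq 1$, let $X_1^{\delta,n}$ be the collection of the sets $W\subset\P^2$ having a point $x_W\in W$ such that $W\cap B(x_W,e^{-n\delta})$ is an analytic subset of $B(x_W,e^{-n\delta})$ of pure dimension $1$ and of area at most $1$.

\begin{definition*}
A family $E\subset X_1^{\delta,n}$ is \emph{$(n,\delta)$-separated} if, given two distinct elements $W,W'$ of $E$, there is $0\leq i\leq n-1$ such that $\dist(f^i(y),f^i(y'))\geq\delta$ for all $y\in W$ and $y'\in W'$. The \emph{$1$-topological entropy} of $f$ is
\[ h^1_{\top}(f):=\varlimsup_{\delta\to0}\varlimsup_{n\to\infty}\frac1n\log\max\{\#E,\ E\subset X_1^{\delta,n}\text{ is $(n,\delta)$-separated}\}.\]
\end{definition*}

The aim of this note is to prove the following.

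\begin{theorem}\label{main}
Every holomorphic endomorphism $f$ of $\P^2$ of degree $d\geq2$ such that $\supp(\mu)\neq\supp(T)$ satisfies
\[h^1_{\top}(f)=\log d.\]
\end{theorem}

For generic $f$, this is Theorem 1.3 of \cite{DTV} (numbering of the arXiv version). The assumption on the supports cannot be dropped, since the same article shows that $h^1_\top$ vanishes for Latt\`es maps. It also contains two general results on meromorphic maps, which we neither use nor reprove.

The difficult inequality is $h^1_\top(f)\geq\log d$. The proof in \cite{DTV} starts from the bound of \cite{DTgenre} on the genus of the preimages of a line, which is where genericity is needed. A quantitative form of the count of islands of \cite{DTlam} then gives disks in these preimages. The diameters of their images are controlled by a length-area argument and \cite{BriendDuval}, and Yomdin's theorem \cite{Yomdin} is used to separate them.

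We ignore the topology of the curves altogether. Our curves are level sets of a coordinate of $f^n$, and we work with tubes of small radius $r$ around them. Measured in the multigraph of $f$, a tube has volume about $r^4$ on average, by Fubini's theorem. A tube with a large image has volume at least of order $r^3$, by Lelong's inequality. Hence most tubes have small images. The estimate of Yomdin type needed for the average is proved by an integration by parts. Apart from basic facts on $T$ and on holomorphic maps, we only quote Lelong's inequality and, for the upper bound, the projection inequality of \cite{ATU}.

\section{Bounding $h^1_{\top}(f)$ from above}

\subsection{Notations and Lelong's inequality}
We normalize the Fubini--Study distance so that $\P^2$ has diameter $\pi/2$ (this choice plays no role, see the final remark). For $a\in\P^2$, let $\tau_a$ be an affine chart centered at $a$, deduced from a standard chart by a unitary map. Then $|\tau_a(y)|=\tan \dist(a,y)$, so that
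\[ \dist(a,y)\leq|\tau_a(y)|\leq 2\,\dist(a,y)\leq 1\quad\text{if }\dist(a,y)\leq 1/2.\]
The closed unit bidisks $K_0,K_1,K_2$ of the three standard charts cover $\P^2$. Let $K'_j\supset K_j$ be the open bidisk of radius $2$. We fix $\Lambda\geq2$ such that $f$ is $\Lambda$-Lipschitz, $K_j'$ contains the $1/\Lambda$-neighborhood of $K_j$, and the two coordinates of the $j$-th chart are $\Lambda$-Lipschitz on $K'_j$. We set
\[ \omega_i:=(f^i)^*\omega,\qquad \Omega_n:=\sum_{i=0}^n\omega_i,\qquad \dist_n(x,y):=\max_{0\leq i\leq n}\dist(f^i(x),f^i(y)),\]
and we write $B_n(x,s)$ for the open balls of $\dist_n$. Note that the time $n$ is included.

Lelong's inequality \cite{Lelong} states that an analytic subset of pure dimension $p$ of a ball of radius $s$ in $\C^N$, containing the center, has volume at least $\pi^ps^{2p}/p!$. Following Gromov \cite{Gromov}, we apply it to the multigraph $\{(y,f(y),\dots,f^n(y))\}$, read in the chart $\tau_x\times\dots\times\tau_{f^n(x)}$, where $y$ runs over $\P^2$ or over a line $L\ni x$. In the unit ball of this chart, the euclidean metric and the product metric are comparable uniformly in $n$. We obtain $c_0>0$ such that, for all $n$, $x$, $L\ni x$ and $s\leq 1/2$,
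\begin{equation}\label{lelong}
\int_{B_n(x,s)}\Omega_n^2\geq c_0s^4\qquad\text{and}\qquad\int_{L\cap B_n(x,s)}\Omega_n\geq c_0s^2.
\end{equation}

\subsection{Cutting the curves by a line}\label{upper}
We show that $h^1_\top(f)\leq\log d$ for every $f$. This is the argument of \cite{DTV}, which is short in our setting. It relies on the theorem of Alexander, Taylor and Ullman \cite{ATU}: there is $c_1>0$ such that, if an analytic curve in a ball of radius $t$ of $\C^2$ contains the center, then its image by one of the two coordinates has Lebesgue measure at least $c_1t^2$.

Let $\delta\leq 1$ and let $E\subset X_1^{\delta,n}$ be $(n,\delta)$-separated. If $x_W\in K_j$, then $B(x_W,e^{-n\delta})$ contains the euclidean ball of the $j$-th chart with the same center and radius. So there are a chart and a coordinate $z$ such that, for at least $\#E/6$ elements $W$, the set $z(W\cap K_j')$ contains a subset of measure $c_1e^{-2n\delta}$ of the disk of radius $2$. Therefore some line $L=\{z=a\}$ meets at least $c_1e^{-2n\delta}\#E/(24\pi)$ elements of $E$. Pick a point of $L$ in each of them. The balls $B_n(\cdot,\delta/2)$ centered at these points are disjoint, and \eqref{lelong} gives
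\[ \frac{c_1e^{-2n\delta}\#E}{24\pi}\cdot\frac{c_0\delta^2}{4}\leq\int_L\Omega_n=\sum_{i=0}^nd^i\leq 2d^n.\]
The exponential growth rate of $\#E$ is thus at most $\log d+2\delta$, and $h^1_\top(f)\leq\log d$.

\section{Proof of Theorem~\ref{main}}

\subsection{Strategy of the proof and a substitute for Yomdin's estimate}
It remains to construct about $d^n$ separated curves. They will be level sets of the second component of a map $\Phi=(z,w\circ f^n)$, where $z$ and $w$ are affine coordinates. We compare two measures: the volume $\sigma$ of the multigraph and the pull-back $\nu$ of the Lebesgue measure by $\Phi$. Near a point of $\supp(T)\setminus\supp(\mu)$, both have mass about $d^n$.

We first need to bound $\nu$ on dynamical balls, which we do line by line. For a smooth real function $\chi$ on a line $L$, let $\E(\chi):=\int_L|\nabla\chi|^2$. The integrals of this subsection are taken with respect to the Lebesgue measure of a holomorphic coordinate on $L$, and do not depend on that coordinate. The next lemma is a variant of the classical Caccioppoli inequality.

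\begin{lemma}\label{energy}
Let $F$ be a holomorphic map from a neighborhood of $\supp(\chi)$ in $L$ to $\C$ or $\C^2$, with $|F|\leq1$ on $\supp(\chi)$. Then, for all $s>0$,
\[\int_{\{|F|\leq s\}}\chi^2|F'|^2\leq 4s^2\log(1+s^{-2})\,\E(\chi).\]
\end{lemma}

\begin{proof}
Let $M:=\log(1+s^{-2})$ and $u:=M+\log(1+|F|^2/s^2)$, so that $M\leq u\leq2M$ on $\supp(\chi)$. We have $\Delta u\geq 4s^2|F'|^2/(s^2+|F|^2)^2$. In particular $\Delta u\geq 0$, and $\Delta u\geq|F'|^2/s^2$ where $|F|\leq s$. Integrating by parts,
\[0\leq\int|\nabla(\chi u)|^2=\int u^2|\nabla\chi|^2-\int\chi^2u\Delta u\leq 4M^2\E(\chi)-M\int\chi^2\Delta u.\qedhere\]
\end{proof}

\begin{proposition}\label{cutoff}
For $0<\rho\leq 1/(8\Lambda)$, there are constants $C_\rho$ and $\gamma(\rho)$, with $\gamma(\rho)\to0$ as $\rho\to0$, such that the following holds. For all $n\geq 0$, $x\in\P^2$ and every line $L$, there is a smooth function $\chi_n$ on $L$ with
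\[\chi_n=1\text{ on }L\cap B_n(x,\rho),\qquad f^n(\supp(\chi_n))\subset B(f^n(x),4\rho),\qquad\E(\chi_n)\leq C_\rho e^{n\gamma(\rho)}.\]
\end{proposition}

Products of cut-off functions along an orbit appear in \cite{DTGV}, where they are used together with Yomdin's theorem. Advancing by long steps at a small scale is an idea of \cite{Yomdin}.

\begin{proof}
Let $m\geq1$ be the largest integer such that $4\rho\Lambda^m\leq1/2$. Take a smooth function $\theta:\C^2\to[0,1]$, equal to $1$ on $\{|\zeta|\leq2\rho\}$, with support in $\{|\zeta|<4\rho\}$ and $|\nabla\theta|\leq1/\rho$. Let $\theta_n:=\theta\circ\tau_{f^n(x)}\circ f^n$, extended by $0$ to a smooth function on $L$. Define
\[\chi_n:=\theta_n\quad\text{if }n<m,\qquad \chi_n:=\theta_n\chi_{n-m}\quad\text{if }n\geq m.\]
The first two properties are clear. For $n<m$, the gradient of $\chi_n$ is bounded independently of $x$ and $L$, so $\E(\chi_n)\leq C_\rho$ for some $C_\rho$.

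For $n\geq m$, the choice of $m$ gives $f^n(\supp(\chi_{n-m}))\subset B(f^n(x),1/2)$. Hence Lemma~\ref{energy} applies to $\chi_{n-m}$, $F:=\tau_{f^n(x)}\circ f^n$ and $s=4\rho$:
\[\E(\chi_n)\leq2\E(\chi_{n-m})+\frac{2}{\rho^2}\int_{\{|F|\leq4\rho\}}\chi_{n-m}^2|F'|^2\leq\big(2+128\log(1+\rho^{-2})\big)\E(\chi_{n-m}).\]
The third property follows by induction, with $\gamma(\rho):=\frac1m\log\big(2+128\log(1+\rho^{-2})\big)$. This tends to $0$ with $\rho$, because $m\sim\log(1/\rho)/\log\Lambda$.
\end{proof}

\subsection{Finding two measures with uniform estimates}
As $\supp(\mu)\subset\supp(T)$, the hypothesis provides a point $x_0\in\supp(T)\setminus\supp(\mu)$, say in $K_0$. Fix $0<r_0\leq1/(8\Lambda)$ such that the closure of $B':=B(x_0,2r_0)$ does not meet $\supp(\mu)$, and let $B:=B(x_0,r_0)$. Note that $B'\subset K_0'$.

From now on, $n$ is large. We omit it from the notation of the objects $\sigma,\nu,\Phi,\dots$ defined below. The letters $c$ and $C$ denote positive constants which depend neither on $n$ nor on the points considered; $C$ may change from line to line.

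The first measure is $\sigma:=\Omega_n^2$. The following bound is the one behind the entropy estimates of \cite{DTgenre,Dinh}.

\begin{lemma}\label{mass}
We have $\sigma(B')\leq Cnd^n$.
\end{lemma}

\begin{proof}
Write $T=\omega+dd^cg$ with $g$ continuous, and let $g_i:=g\circ f^i$. As $f^*T=d\cdot T$, we have $\omega_i=d^iT-dd^cg_i$, hence
\[\omega_i\wedge\omega_j=d^{i+j}\mu-d^i\,dd^c(g_jT)-dd^c(g_i\,\omega_j).\]
Take a smooth function $\psi\geq0$, equal to $1$ on $B'$ and to $0$ on $\supp(\mu)$. The $g_i$ are uniformly bounded, and $T$ and $\omega_j$ have mass $1$ and $d^j$. So
\[\int_{B'}\omega_i\wedge\omega_j\leq-d^i\int g_j\,dd^c\psi\wedge T-\int g_i\,dd^c\psi\wedge\omega_j\leq C(d^i+d^j).\]
We conclude by summing over $0\leq i,j\leq n$.
\end{proof}

To define the second measure, choose a coordinate $z$ of the chart of $K_0$, an index $j\in\{0,1,2\}$ and a coordinate $w$ of the chart of $K_j$. Set
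\[A:=B\cap f^{-n}(K_j),\qquad\Phi:=(z,w\circ f^n),\qquad\nu:=\mathbf 1_A\,|\mathrm{Jac}\,\Phi|^2\,\mathrm{Leb}.\]
In each standard chart, $\omega$ is bounded by a multiple of the euclidean form. So, on $B$, the measure $\omega\wedge\omega_n$ is at most $C$ times the sum of the twelve possible measures $\nu$. Since $B$ is open and meets $\supp(T)$, we have $\varliminf d^{-n}\int_B\omega\wedge\omega_n\geq\int_B\omega\wedge T>0$. For each large $n$, we can thus make the choice so that
\begin{equation}\label{massnu}
\nu(A)\geq c\,d^n.
\end{equation}

Let $\|\cdot\|$ be the maximum norm on $\C^2$. For $x\in A$ and $\rho\leq r_0$, the ball $B_n(x,\rho)$ lies in $B'\cap f^{-n}(K'_j)$, where $\Phi$ is holomorphic and $\Lambda$-Lipschitz from $\dist_n$ to $\|\cdot\|$. We define the \emph{tubes}
\[U(x,\rho,s):=\{y\in B_n(x,\rho),\ \|\Phi(y)-\Phi(x)\|<s\}.\]
In particular, $U(x,\rho,1)=B_n(x,\rho)$.

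\begin{lemma}\label{tube}
For $x\in A$, $\rho\leq r_0$ and $s>0$, we have
\[\nu(U(x,\rho,s))\leq4\pi C_\rho\, e^{n\gamma(\rho)}s^4\log(1+s^{-2}).\]
\end{lemma}

\begin{proof}
On the line $L=\{z=a\}$, parametrized by the other coordinate, we have $|\mathrm{Jac}\,\Phi|=|F'|$ with $F:=w\circ f^n-w(f^n(x))$. Let $\chi_n$ be given by Proposition~\ref{cutoff}. Near its support, $F$ is holomorphic and $|F|\leq4\rho\Lambda\leq1$. By Lemma~\ref{energy},
\[\int_{L\cap U(x,\rho,s)}|F'|^2\leq4s^2\log(1+s^{-2})\,C_\rho e^{n\gamma(\rho)}.\]
It remains to integrate over the disk $\{|a-z(x)|<s\}$.
\end{proof}

\subsection{Showing that most tubes have small volume}
Fix $0<\delta\leq r_0/4$ and $\eta>0$. They will govern respectively the separation and the size of the curves. Then fix $0<\rho\leq\delta$ so small that $\gamma(4\rho)<\eta/2$, and set
\[r:=e^{-n\eta/2},\qquad U_x:=U(x,2\rho,2r).\]
We say that $x\in A$ is \emph{good} if $\sigma(U_x)\leq r^3/n$.

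\begin{lemma}\label{good}
For $n$ large, the set of good points has $\nu$-measure at least $c\,d^n/2$.
\end{lemma}

\begin{proof}
For $y\in B'$, let $A_y:=\{x\in A,\ y\in U_x\}$. If $A_y$ contains a point $x'$, then $A_y\subset U(x',4\rho,4r)$ by the triangle inequality. So $\nu(A_y)\leq Cn\,e^{n\gamma(4\rho)}r^4$ by Lemma~\ref{tube}. Fubini's theorem and Lemma~\ref{mass} give
\[\int_A\sigma(U_x)\,d\nu(x)=\int_{B'}\nu(A_y)\,d\sigma(y)\leq Cn^2d^ne^{n\gamma(4\rho)}r^4.\]
By Markov's inequality, the points which are not good have $\nu$-measure at most $Cn^3d^ne^{n(\gamma(4\rho)-\eta/2)}=o(d^n)$. We conclude with \eqref{massnu}.
\end{proof}

\subsection{Constructing a curve near each good point}

\begin{lemma}\label{curve}
For $n$ large and every good point $x$, the ball $B_n(x,\rho)$ contains an element of $X_1^{\eta,n+1}$.
\end{lemma}

\begin{proof}
Let $V\subset U_x$ be the connected component of $x$ in the open set $U(x,2\rho,r)$. We first show that
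\begin{equation}\label{short}
V\subset B_n(x,\rho),
\end{equation}
by the usual chain of balls that bounds a diameter by a volume. If \eqref{short} fails, the continuous function $\dist_n(x,\cdot)$ takes every value of $[0,\rho]$ on $V$. Let $s:=r/\Lambda$, which is less than $\rho$ for $n$ large. For each integer $0\leq k\leq\rho/(2s)$, pick $y_k\in V$ with $\dist_n(x,y_k)=2ks$. The balls $B_n(y_k,s)$ are disjoint, and they lie in $U_x$ because $\Phi$ is $\Lambda$-Lipschitz. By \eqref{lelong},
\[\frac{r^3}{n}\geq\sigma(U_x)\geq\frac{\rho}{2s}\,c_0s^4=\frac{c_0\rho}{2\Lambda^3}\,r^3,\]
which is false for $n$ large. This proves \eqref{short}.

Let $P$ be the open bidisk of center $(a_0,b_0):=\Phi(x)$ and radius $r$. By \eqref{short}, $\overline V\subset B_n(x,2\rho)$. As $V$ is closed in $U(x,2\rho,r)$, we get
\begin{equation}\label{proper}
\overline V\cap\Phi^{-1}(P)=V.
\end{equation}
Thus $\Phi:V\to P$ is a proper holomorphic map between domains of $\C^2$, and so it is onto. In particular, for $|b-b_0|<r$, the set $W_b:=V\cap\{w\circ f^n=b\}$ is analytic of pure dimension $1$ in $V$. Since $i\,dw\wedge d\bar w\leq C\omega$ on $K'_j$, the coarea formula gives
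\[\int_{|b-b_0|<r}\mathrm{Area}(W_b)\,d\mathrm{Leb}(b)\leq C\int_V\omega\wedge\omega_n\leq C\sigma(U_x)\leq Cr^3.\]
We can therefore fix $b$ with $\mathrm{Area}(W_b)\leq Cr\leq1$, and then $x'\in W_b$ with $\Phi(x')=(a_0,b)$.

If $y\in\overline{W_b}\cap B(x',r/\Lambda)$, then $w(f^n(y))=b$ and $|z(y)-a_0|<r$, so $y\in W_b$ by \eqref{proper}. Hence $W_b\cap B(x',r/\Lambda)$ is closed in this ball, and so it is an analytic subset of it. As $r/\Lambda\geq e^{-(n+1)\eta}$ for $n$ large, we have $W_b\in X_1^{\eta,n+1}$.
\end{proof}

\subsection{Producing separated curves}
We finish with a covering argument, as in \cite{DTV}. Let $x_1,\dots,x_N$ be a maximal family of good points whose mutual distances for $\dist_n$ are at least $3\delta$. The balls $B_n(x_k,3\delta)$ cover the set of good points. By Lemma~\ref{good} and Lemma~\ref{tube} with $s=1$,
\[ \frac c2\,d^n\leq\sum_{k=1}^N\nu(B_n(x_k,3\delta))\leq CNe^{n\gamma(3\delta)}.\]
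Lemma~\ref{curve} gives sets $W^k\in X_1^{\eta,n+1}$ with $W^k\subset B_n(x_k,\rho)\subset B_n(x_k,\delta)$. For $k\neq l$, there is $i\leq n$ such that $\dist(f^i(x_k),f^i(x_l))\geq3\delta$. Every point of $f^i(W^k)$ is then at distance at least $\delta$ from every point of $f^i(W^l)$.

Taking $\eta=\delta$, we have found, for all large $n$, an $(n+1,\delta)$-separated subset of $X_1^{\delta,n+1}$ with at least $C^{-1}d^ne^{-n\gamma(3\delta)}$ elements. Therefore
\[h^1_\top(f)\geq\lim_{\delta\to0}\big(\log d-\gamma(3\delta)\big)=\log d.\]
Together with Subsection~\ref{upper}, this proves Theorem~\ref{main}. \qed

\begin{remark}\normalfont
The exponent $\eta$ can be chosen independently of $\delta$, and the areas of our curves tend to $0$ as $n\to\infty$. Moreover, Subsection~\ref{upper} does not use the bound on the area. So Theorem~\ref{main} holds whichever Hermitian metric on $\P^2$ is used to define $h^1_\top(f)$.
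\end{remark}

\begin{thebibliography}{DGV}

\bibitem[ATU]{ATU} H.~Alexander, B.~A.~Taylor and J.~L.~Ullman, \emph{Areas of projections of analytic sets}, Invent. Math. \textbf{16} (1972), 335--341.

\bibitem[BD]{BriendDuval} J.-Y.~Briend and J.~Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\mathrm{P}^k(\C)$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{93} (2001), 145--159.

\bibitem[DT1]{DTlam} H.~De Th\'elin, \emph{Sur la laminarit\'e de certains courants}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 304--311.

\bibitem[DT2]{DTgenre} H.~De Th\'elin, \emph{Un ph\'enom\`ene de concentration de genre}, Math. Ann. \textbf{332} (2005), 483--498.

\bibitem[DGV]{DTGV} H.~De Th\'elin, T.~Gauthier and G.~Vigny, \emph{The bifurcation measure has maximal entropy}, Israel J. Math. \textbf{235} (2020), 213--243.

\bibitem[DV]{DTV} H.~De Th\'elin and G.~Vigny, \emph{Entropy of meromorphic maps acting on analytic sets}, Indiana Univ. Math. J. \textbf{70} (2021), 157--178; arXiv:1807.06483.

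\bibitem[Di]{Dinh} T.-C.~Dinh, \emph{Attracting current and equilibrium measure for attractors on $\P^k$}, J. Geom. Anal. \textbf{17} (2007), 227--244.

\bibitem[Du]{Dujardin} R.~Dujardin, \emph{Fatou directions along the Julia set for endomorphisms of $\mathbb{CP}^k$}, J. Math. Pures Appl. \textbf{98} (2012), 591--615.

\bibitem[G]{Gromov} M.~Gromov, \emph{On the entropy of holomorphic maps}, Enseign. Math. \textbf{49} (2003), 217--235.

\bibitem[L]{Lelong} P.~Lelong, \emph{Int\'egration sur un ensemble analytique complexe}, Bull. Soc. Math. France \textbf{85} (1957), 239--262.

\bibitem[S]{Sibony} N.~Sibony, \emph{Dynamique des applications rationnelles de $\P^k$}, in Dynamique et g\'eom\'etrie complexes, Panor. Synth\`eses \textbf{8}, Soc. Math. France, 1999, 97--185.

\bibitem[Y]{Yomdin} Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. \textbf{57} (1987), 285--300.

\end{thebibliography}

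\end{document}
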